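# Metastability for the zero-range process at the onset of condensation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the symmetric zero-range process with jump rates $g(n)=1+bn^{-\gamma}$, $0<\gamma<1$, on a $d$-dimensional torus of volume $V$. The number of particles exceeds its critical value by an amount of order $V^{1/(1+\gamma)}$. On this scale a homogeneous supersaturated fluid competes with a phase that contains a condensate.

We compute the mean nucleation time and the mean evaporation time of the condensate up to a factor that tends to one, for every $d\ge1$ and throughout the region where both phases are locally stable. Both times are asymptotically exponential, and at coexistence the phase evolves as a two-state Markov chain. The prefactors are determined by the random walk of a single free particle, and take different forms in $d=1$, $d=2$ and $d\ge3$.

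*MSC2020.* 60K35, 82C22, 82C26.

*Key words and phrases.* Zero-range process, condensation, nucleation, Eyring–Kramers formula, Dirichlet form, capacity.

## 1 Introduction and main results

The sharp theory of nucleation for conservative dynamics was developed for lattice gases whose temperature tends to zero [8, 9, 15]. This paper treats a conservative system in which all rates are fixed and only the volume grows, namely the condensing zero-range process of Evans [13].

Just above its critical density this process has two competing phases. In the *fluid phase* the excess particles are spread over the box. In the *condensed phase* a positive fraction of the excess sits on one site. Chleboun and Grosskinsky [11] saw the system switch between these phases in simulations, and estimated the lifetimes heuristically. The equilibrium picture was proved by Armendáriz, Grosskinsky and Loulakis [1]. To our knowledge the lifetimes have not been estimated rigorously, even on the exponential scale. We determine their sharp asymptotics.

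We follow the plan used by den Hollander, Nardi and Troiani [15] for a lattice gas with two types of particles. First one excludes deep wells other than the two phases. Then one reduces the Dirichlet form near the critical droplet to that of one free particle. Here both steps have to cope with entropy, because the critical droplet grows with the box and is surrounded by a gas of positive density.

Sections 1.1–1.3 introduce the model, the notation and the metastable region. Section 1.4 contains the theorems and Section 1.5 relates them to earlier work. Section 1.6 collects equilibrium estimates for the proofs, which are given in Section 2.

### 1.1 The zero-range process

Fix $d\ge1$, $b>0$ and $\gamma\in(0,1)$. Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$ and $V=L^d$. Put $g(0)=0$ and $g(x)=1+bx^{-\gamma}$ for $x>0$. The process $(\eta_t)_{t\ge0}$ lives on $\mathcal X=\{\eta\in\mathbb N_0^\Lambda:|\eta|=N\}$, where $|\eta|=\sum_z\eta_z$, and has generator
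$$
(\mathcal LG)(\eta)=\sum_{z\in\Lambda}\sum_{z'\sim z}g(\eta_z)\,[G(\eta-\delta_z+\delta_{z'})-G(\eta)].
$$
Here $z'\sim z$ means that the sites are nearest neighbors, and $\delta_z$ is a single particle at $z$.

Let $w$ be the probability distribution on $\mathbb N_0$ with $w(j-1)/w(j)=g(j)$. Its mean $\rho_c$ is the *critical density*, and we denote its variance by $\sigma^2$. Put $w(\eta)=\prod_zw(\eta_z)$ and $w(\mathcal A)=\sum_{\eta\in\mathcal A}w(\eta)$. The process is reversible with respect to $\mu=w/w(\mathcal X)$.

We let $L\to\infty$ with
$$
N=\rho_cV+[\Delta+o(1)]K,\qquad K=V^{1/(1+\gamma)},
$$
where $\Delta>0$ is fixed. Free energies will be of order $B=K^2/V=K^{1-\gamma}$.

### 1.2 Notation

Constants $c,C\in(0,\infty)$ do not depend on $L$ and may change from line to line. A quantity is *negligible* if it is $o(V^{-p})$ for every $p$. We write $x\lesssim y$ when $x\le\exp[(\log V)^C]\,y$. The first hitting time of $\mathcal A$ is $\tau_{\mathcal A}$, and $\mu_{\mathcal A}=\mu(\cdot\mid\mathcal A)$.

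**Definition 1.**

(a) $M=\lfloor(\log V)^{3/(1-\gamma)}\rfloor$. A site is *large* if it holds more than $M$ particles, and $m(\eta)$ is the total number of particles on large sites.

(b) $f(\lambda)=\log\sum_{j=0}^Mw(j)e^{\lambda j}$ and $J(y)=\sup_{\lambda\ge0}[\lambda y-Vf(\lambda)]$.

(c) $W(x)=c_0+\int_0^x\log g(x')\,dx'$, with $c_0$ chosen so that $w(k)e^{W(k)}\to1$ as $k\to\infty$. Such a $c_0$ exists because $\log g$ decreases to zero.

(d) $\Phi(k)=W(k)+J(N-k)$, $k\in[0,N]$, is the *free energy* of a droplet of $k$ particles.

(e) For $1<\kappa<V$, $\alpha(\kappa)$ is the unique positive solution of
$$
\sum_{p\in(2\pi/L)\Lambda}\frac{\alpha}{\alpha+\omega(p)}=\kappa,\qquad \omega(p)=2\sum_{i=1}^d(1-\cos p_i).\tag{1.1}
$$

### 1.3 Metastable region

We will see that $\Phi(uK)/B$ converges to
$$
I(u)=\frac{b\,u^{1-\gamma}}{1-\gamma}+\frac{(\Delta-u)_+^2}{2\sigma^2},\qquad u\ge0.
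$$
The point $u=0$ is always a local minimum, and represents the fluid.

**Lemma 1.** *The function $I$ has a second local minimum if and only if*
$$
\Delta>(1+\gamma^{-1})(\gamma b\sigma^2)^{1/(1+\gamma)}.\tag{1.2}
$$
*In that case $I'$ has exactly two zeros $u_*<u_+$, both in $(0,\Delta)$, and*
$$
\kappa_*:=\gamma b\sigma^2u_*^{-1-\gamma}>1>\kappa_+:=\gamma b\sigma^2u_+^{-1-\gamma}.
$$

*Proof.* We have $I'>0$ on $[\Delta,\infty)$, and $\sigma^2I'(u)=u+b\sigma^2u^{-\gamma}-\Delta$ on $(0,\Delta]$. The function $u+b\sigma^2u^{-\gamma}$ is strictly convex and has derivative $1-\gamma b\sigma^2u^{-1-\gamma}$. Its minimum is the right-hand side of (1.2). ∎

From now on we assume (1.2). The free energies of the fluid, the critical droplet and the condensate are
$$
\Gamma_0=J(N),\qquad \Gamma_*=\max_{[0,u_+K]}\Phi,\qquad \Gamma_+=\min_{[u_*K,N]}\Phi .
$$
Fix any $u\in(u_*,u_+)$ and define the two phases by
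$$
\mathcal F=\{\eta:\max_z\eta_z\le M\},\qquad \mathcal C=\{\eta:\max_z\eta_z\ge uK\}.
$$

### 1.4 Main theorems

Put $\alpha_*=\alpha(\kappa_*)$ and
$$
\vartheta_{\mathcal F}=\frac{\sigma\sqrt{2\pi(\kappa_*-1)}}{\alpha_*V^{3/2}}\;e^{\Gamma_*-\Gamma_0},\qquad
\vartheta_{\mathcal C}=\frac{2\pi\sigma^2}{\alpha_*}\sqrt{\frac{\kappa_*-1}{1-\kappa_+}}\;e^{\Gamma_*-\Gamma_+}.
$$

**Theorem 1.** *As $L\to\infty$,*
$$
\mathbb E_{\mu_{\mathcal F}}(\tau_{\mathcal C})\sim\vartheta_{\mathcal F},\qquad \mathbb E_{\mu_{\mathcal C}}(\tau_{\mathcal F})\sim\vartheta_{\mathcal C}.
$$
*Moreover,*
$$
\alpha_*\sim\begin{cases}
4y^2/V^2,\ \text{ where } y>0 \text{ solves } y\coth y=\kappa_*,& d=1,\\[2pt]
4\pi(\kappa_*-1)/(V\log V),& d=2,\\[2pt]
(\kappa_*-1)/(G_dV),& d\ge3,
\end{cases}\tag{1.3}
$$
*with $G_d=(2\pi)^{-d}\int_{[-\pi,\pi]^d}dp/\omega(p)$.*

**Theorem 2.** *For every $t\ge0$, both $\mathbb P_{\mu_{\mathcal F}}(\tau_{\mathcal C}>t\vartheta_{\mathcal F})$ and $\mathbb P_{\mu_{\mathcal C}}(\tau_{\mathcal F}>t\vartheta_{\mathcal C})$ converge to $e^{-t}$.*

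**Theorem 3.** *Let $1/\vartheta=1/\vartheta_{\mathcal F}+1/\vartheta_{\mathcal C}$.*

(a) *On translation invariant functions, the smallest non-zero eigenvalue of $-\mathcal L$ is simple and asymptotic to $1/\vartheta$. All further eigenvalues are $\gtrsim1$.*

(b) *Suppose that $\vartheta/\vartheta_{\mathcal F}\to p\in(0,1)$, and start from $\mu_{\mathcal F}$ or $\mu_{\mathcal C}$. Then $(1_{\mathcal C}(\eta_{t\vartheta}))_{t\ge0}$ converges in finite-dimensional distributions to the Markov chain on $\{0,1\}$ that jumps from $0$ to $1$ at rate $p$ and back at rate $1-p$.*

**Remark 1.** The barriers satisfy $\Gamma_*-\Gamma_0\sim[I(u_*)-I(0)]B$ and $\Gamma_*-\Gamma_+\sim[I(u_*)-I(u_+)]B$. For $\gamma>\frac12$, Taylor expansion of $f$ and $\log g$ gives
$$
\Gamma_0=BI(0)+o(1),\qquad\Gamma_*=BI(u_*)+c_1+o(1),\qquad\Gamma_+=BI(u_+)+c_1+o(1).
$$
Here $c_1=\lim_k[W(k)-bk^{1-\gamma}/(1-\gamma)]$, and $I,u_*,u_+$ are evaluated at $\Delta=(N-\rho_cV)/K$. For $\gamma\le\frac12$ higher cumulants of $w$ contribute, which is why we keep $J$ in the formulas.

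**Remark 2.** The phases exchange stability where $I(0)=I(u_+)$, that is, at
$$
\Delta=(1+\gamma)(2\gamma)^{-\gamma/(1+\gamma)}\,[b\sigma^2/(1-\gamma)]^{1/(1+\gamma)}.
$$
Adding one particle changes $\Gamma_0-\Gamma_+$ by $O(K/V)=o(1)$. Hence every $p\in(0,1)$ occurs in Theorem 3(b) for a suitable choice of $N$.

### 1.5 Discussion

**1.** Theorem 1 is an Eyring–Kramers formula in which the dimension of the saddle grows with the box. The number $\alpha_*/\sigma^2$ plays the role of the growth rate of the unstable mode in Langer's theory [19]. This mode moves mass between the droplet and the gas. Its profile at a site $z$ is the probability that a free particle from $z$ reaches the droplet before it is killed at rate $\alpha_*$, up to a negligible change in that rate (Lemma 6).

**2.** In $d=2$ both lifetimes contain the factor $(\log V)/4\pi$. It is the factor found in [8, 15], and it has the same origin, the recurrence of the free particle. In $d\ge3$ it is replaced by the Green function $G_d$. In $d=1$ the gas relaxes on the same time scale as the droplet changes size, and this leads to the equation $y\coth y=\kappa_*$.

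**3.** Condensation at fixed supercritical density was proved in [14]. The equilibrium transition on the scale $K$ is the subject of [1], and is related to the large deviation theorems of Nagaev [21]. Lemma 4 is a version of these results, proved here in the form we need. Non-rigorous treatments of the lifetime of the fluid appear in [11, 17].

The rigorous sharp results on metastability for zero-range processes concern a different transition, the relocation of an existing condensate. They cover a fixed set of sites [4, 18, 22] and the thermodynamic limit in one dimension [2]. A model whose rates depend on the size of the box was studied in [12].

**4.** Proposition 1 is the counterpart of hypothesis (H2) in [15]. Its proof uses canonical paths [16] on classes of configurations, with a balancing rule in the spirit of [20]. The link between small eigenvalues and capacities goes back to [6], and the Gaussian test function to [7].

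Flows were used for lower bounds on capacities in the presence of entropy in [5, 9]. Our flow comes from differentiating a family of product measures, by means of a covariance identity that can be found in [10]. The sharp means in [9] are for a last-exit biased initial law. The restricted equilibrium that we start from is used for Kawasaki dynamics in [3], on the exponential scale.

**5.** We do not treat asymmetric jumps, the case $\gamma=1$, or values of $\Delta$ that tend to infinity or to the threshold in (1.2). Theorem 3(a) says nothing about modes that depend on the position of the condensate.

### 1.6 Equilibrium estimates

For $0\le\lambda\le CK/V$, let $\nu_\lambda(j)=w(j)e^{\lambda j-f(\lambda)}$, $0\le j\le M$. Since $\lambda M\to0$ and $e^\lambda<g(M)$, this distribution is decreasing in $j$, and $\nu_\lambda(j)/w(j)\to1$ uniformly. Hence, uniformly in $\lambda$,
$$
f(\lambda)\to0,\qquad f''(\lambda)\to\sigma^2,\qquad f'''(\lambda)=O(1).
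$$
Also $Vf(0)\to0$ and $Vf'(0)=\rho_cV+o(1)$.

As $w$ has full support, the Fourier proof of the local limit theorem applies uniformly in $\lambda$. For the sum $\Sigma$ of $V$ or $V-1$ independent variables with law $\nu_\lambda$, it gives
$$
\sup_yP(\Sigma=y)\le CV^{-1/2},\qquad P(\Sigma=y)\sim(2\pi\sigma^2V)^{-1/2}\ \text{ if } y=Vf'(\lambda).\tag{1.4}
$$

Let $\lambda(y)=J'(y)$ be the maximizer in $J(y)$. It vanishes for $y\le Vf'(0)$ and solves $Vf'(\lambda)=y$ otherwise. Thus $\lambda(N-xK)=[(\Delta-x)_++o(1)]K/(\sigma^2V)$.

**Lemma 2.** *For large $L$, $\Phi'$ has exactly two zeros, $k_*\sim u_*K$ and $k_+\sim u_+K$. It is negative between them and positive elsewhere. Moreover, $\Gamma_*=\Phi(k_*)$, $\Gamma_+=\Phi(k_+)$, and*
$$
(\Gamma_0,\Gamma_*,\Gamma_+)/B\to(I(0),I(u_*),I(u_+)).
$$

*Proof.* We have $\Phi'(k)=\log g(k)-\lambda(N-k)$, and $J''=1/(Vf'')$ where $\lambda>0$. Therefore $\Phi(xK)/B\to I(x)$ locally uniformly, with two derivatives on compact subsets of $(0,\Delta)$. For small $\varepsilon$, the expression for $\Phi'$ is positive on $(0,\varepsilon K]$ and on $[(\Delta-\varepsilon)K,N]$. In between, apply Lemma 1. ∎

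Suppose that $\eta$ has at least two large sites. Using a fixed rule, choose a site $x$ of maximal occupation and another large site $x'$. Let $\eta^\flat$ be obtained by moving all particles from $x'$ to $x$, one at a time.

**Lemma 3.** *The weight does not decrease along the path from $\eta$ to $\eta^\flat$, and $m(\eta^\flat)=m(\eta)$. For every $\varphi\ge0$,*
$$
\sum_{\eta\text{ with}\ \ge2\text{ large sites}}w(\eta)\varphi(\eta^\flat)\le e^{-c\log^3V}\sum_\eta w(\eta)\varphi(\eta).\tag{1.5}
$$

*Proof.* A jump from a site with $j$ particles to a site with $i\ge j$ particles multiplies the weight by $g(j)/g(i+1)\ge1$. In total,
$$
\frac{w(\eta^\flat)}{w(\eta)}=\prod_{l=1}^{\eta_{x'}}\frac{g(l)}{g(\eta_x+l)}\ge\prod_{l=1}^M\frac{g(l)}{g(M+l)}\ge e^{cM^{1-\gamma}}.
$$
The map $\eta\mapsto\eta^\flat$ is at most $V^2N$-to-one, and (1.5) follows. ∎

Put $\Lambda'=\Lambda\setminus\{0\}$, $n=V-1$ and $\mathcal Y=\{0,\dots,M\}^{\Lambda'}$. For a configuration $\zeta$ on $\Lambda'$ with $|\zeta|\le N$, write $\eta(\zeta)=\zeta+(N-|\zeta|)\delta_0$. Let $Z(k)$ be the total weight of the $\eta(\zeta)$ with $\zeta\in\mathcal Y$ and $|\zeta|=N-k$. With $\lambda=\lambda(N-k)$,
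$$
Z(k)=w(k)\,e^{-J(N-k)-f(\lambda)}\,\nu_\lambda^{\otimes n}(|\zeta|=N-k).\tag{1.6}
$$
Finally, put $\mathcal F^+=\{m\le k_*\}\supset\mathcal F$ and $\mathcal C^+=\{m>k_*\}\supset\mathcal C$.

**Lemma 4.** *We have*
$$
w(\mathcal F)\sim w(\mathcal F^+)\sim\frac{e^{-\Gamma_0}}{\sqrt{2\pi\sigma^2V}},\qquad
w(\mathcal C)\sim w(\mathcal C^+)\sim\frac{Ve^{-\Gamma_+}}{\sqrt{1-\kappa_+}},
$$
*and*
$$
w\big(|m-k_*|\le3\sigma\sqrt V\log V\big)\le e^{-\Gamma_*+C\log^2V}.\tag{1.7}
$$

*Proof.* Since $w(\mathcal F)=e^{-\Gamma_0}\nu_{\lambda(N)}^{\otimes V}(|\eta|=N)$, its asymptotics follow from (1.4). By (1.5), (1.6) and (1.4), uniformly in $k>M$,
$$
w(m=k)\sim VZ(k)\le C\sqrt V\,e^{-\Phi(k)}.
$$
For $M<k\le k_*$ we have $\Phi(k)\ge\Phi(M)\ge\Gamma_0+c\log^3V$. Hence $w(\mathcal F^+)\sim w(\mathcal F)$.

For $k>k_*$ we have $\Phi(k)\ge\Gamma_++c\min\{(k-k_+)^2/V,B\}$. If $k-k_+=o(K)$, then
$$
Z(k)\sim e^{-\Phi(k)}(2\pi\sigma^2V)^{-1/2},\qquad \Phi''(k)\sim(1-\kappa_+)/(\sigma^2V).
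$$
Laplace's method gives the asymptotics of $w(\mathcal C^+)$. It also shows that the main contribution comes from one large site with $k\sim k_+$, and such configurations lie in $\mathcal C$. Lastly, (1.7) follows from $\Phi''=O(1/V)$ near $k_*$. ∎

## 2 Proof of main theorems

Section 2.1 introduces the Dirichlet form, Section 2.2 excludes deep wells, and Section 2.3 deals with the free particle. Section 2.4 contains the sharp capacity estimates. The theorems are deduced in Sections 2.5–2.6.

### 2.1 Dirichlet form and capacity

Write $\|G\|^2=\sum_\eta w(\eta)G(\eta)^2$. Since $w(\eta)g(\eta_z)=w(\eta-\delta_z)$, the Dirichlet form is
$$
\mathcal E(G)=-\sum_\eta w(\eta)G(\eta)\,\mathcal LG(\eta)=\sum_{|\xi|=N-1}w(\xi)D_\xi(G),
$$
where
$$
D_\xi(G)=\sum_{\{z,z'\}:\,z\sim z'}[G(\xi+\delta_z)-G(\xi+\delta_{z'})]^2 .
$$
Thus $D_\xi$ is the Dirichlet form of one free particle moving on top of the frozen configuration $\xi$. For arbitrary sites $z,z'$,
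$$
[G(\xi+\delta_z)-G(\xi+\delta_{z'})]^2\le VD_\xi(G),\qquad \frac{w(\xi)}{1+b}\le w(\xi+\delta_z)\le w(\xi).\tag{2.1}
$$

Two configurations at $\ell^1$-distance at most $2M$ are joined by at most $M$ jumps between arbitrary sites. Each $\xi$ occurs in at most $V^{CM}$ such paths. So (2.1) and Cauchy–Schwarz give the a priori estimate
$$
\sum_{|\eta-\eta'|_1\le2M}w(\eta)[G(\eta)-G(\eta')]^2\lesssim\mathcal E(G).\tag{2.2}
$$

Propositions 2 and 3 will show that the capacity between $\mathcal F$ and $\mathcal C$, computed with the weights $w$, is asymptotic to
$$
\mathcal K=\frac{V\alpha_*\,e^{-\Gamma_*}}{2\pi\sigma^2\sqrt{\kappa_*-1}} .
$$
By Lemmas 2 and 4, for $\mathcal A\in\{\mathcal F,\mathcal C\}$,
$$
w(\mathcal A)/\mathcal K\sim\vartheta_{\mathcal A}\ge e^{cB}.\tag{2.3}
$$
The last inequality also uses $\alpha_*\le C$, which is part of Lemma 5.

### 2.2 Absence of deep wells

**Proposition 1.** *There are a constant $C_0\ge1$ and two probability measures on $\mathcal X$ with the following property. Let $G_{\mathcal F},G_{\mathcal C}$ be the averages of $G$ under these measures, and put $\Xi=\exp[(\log V)^{C_0}]$. Then every translation invariant $G$ satisfies*
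$$
\|G-G_{\mathcal F}1_{\mathcal F^+}-G_{\mathcal C}1_{\mathcal C^+}\|^2\le\Xi\,\mathcal E(G).
$$

*Proof.* Let $\varphi$ be the function inside the norm. The two measures are specified at the end of the proof.

*Reduction to one large site.* If $\eta$ has at least two large sites, then $\varphi(\eta)-\varphi(\eta^\flat)=G(\eta)-G(\eta^\flat)$. The path from $\eta$ to $\eta^\flat$ has at most $N$ steps and non-decreasing weight. Each $\xi$ occurs in at most $V^2N$ such paths. By (2.1) and (1.5), these $\eta$ contribute at most $V^C\mathcal E(G)+\frac12\|\varphi\|^2$ to $\|\varphi\|^2$. By translation invariance, it remains to prove
$$
\sum_{\zeta\in\mathcal Y,\ |\zeta|\le N}w(\eta(\zeta))\,\varphi(\eta(\zeta))^2\lesssim\mathcal E(G).\tag{2.4}
$$

*Cells.* The *type* of $\zeta$ is $\mathbf n=(n_0,\dots,n_M)$, where $n_j$ is the number of sites with $\zeta_z=j$. Its *mass* is $\sum_jjn_j=|\zeta|$. The configurations $\eta(\zeta)$ of a given type form a *cell*, on which $w$ is constant. There are at most $V^{M+1}\lesssim1$ cells. Write $w(\mathbf n)$ for the total weight of a cell and $\bar G(\mathbf n)$ for the average of $G$ over it.

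A uniform permutation of $\Lambda'$ is a product of $n-1$ independent random transpositions. Apply these one after another to a uniform element of a cell. After each step the configuration is uniform and independent of the next transposition, and the final configuration is independent of the initial one. Cauchy–Schwarz and (2.2) give
$$
\sum_{\eta\in\mathbf n}w(\eta)[G(\eta)-\bar G(\mathbf n)]^2\lesssim\mathcal E(G).\tag{2.5}
$$

Call two cells *adjacent* if they differ by a *substitution* $i\to j$, that is, by changing the value of $\zeta$ from $i$ to $j$ at one site. Adjacent cells satisfy $w(\mathbf n)\lesssim w(\mathbf n')$. Performing the substitution at a uniformly chosen site with value $i$ couples the uniform distributions on the two cells. Hence, by (2.2),
$$
w(\mathbf n)[\bar G(\mathbf n)-\bar G(\mathbf n')]^2\lesssim\mathcal E(G).\tag{2.6}
$$

*Chains of cells.* Let $y_0=\lceil Vf'(0)\rceil$. For $y_0\le y\le N$, let $\mathbf n(y)$ be a heaviest cell of mass $y$. By (1.4) and (1.6),
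$$
e^{-\Phi(N-y)}\lesssim w(\mathbf n(y))\lesssim e^{-\Phi(N-y)}.\tag{2.7}
$$
We claim that any cell $\mathbf n$ of mass $y$ is joined to $\mathbf n'=\mathbf n(y')$, where $y'=y\vee y_0$, by a chain of adjacent cells that all have weight $\gtrsim w(\mathbf n)$.

To see this, put $\lambda=\lambda(y')$ and consider the multinomial probabilities $\pi(\mathbf n)=n!\prod_j\nu_\lambda(j)^{n_j}/n_j!$. A cell $\mathbf n''$ of mass $y''$ has weight
$$
w(\mathbf n'')=w(N-y'')\,e^{nf(\lambda)-\lambda y''}\,\pi(\mathbf n''),\tag{2.8}
$$
and $\pi(\mathbf n')\gtrsim1$ by (1.4).

Match the values that are in excess in $\mathbf n$, relative to $\mathbf n'$, with those that are in deficit. This gives a list of substitutions that turns $\mathbf n$ into $\mathbf n'$. We order them as follows. If the current mass exceeds $y'-M$ and a mass-decreasing substitution is left, perform one. Otherwise perform a mass-increasing one. The latter is always available before the list is exhausted, because the final mass is $y'$. Under this rule the mass stays in $[y-2M,y']$.

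Every intermediate type $\mathbf n''$ lies coordinatewise between $\mathbf n$ and $\mathbf n'$. Log-convexity of the factorial therefore gives
$$
\pi(\mathbf n'')\ge\pi(\mathbf n'')\,\pi(\mathbf n+\mathbf n'-\mathbf n'')\ge\pi(\mathbf n)\,\pi(\mathbf n')\gtrsim\pi(\mathbf n).
$$
Furthermore, $w(N-y'')\ge(1+b)^{-2M}w(N-y)$. Also $\lambda(y'-y)=O(1)$, since either $y'=y$ or $\lambda=\lambda(y_0)=O(1/V)$. The claim now follows from (2.8).

*Conclusion.* We can pass from $\mathbf n(y)$ to $\mathbf n(y\pm1)$, within the range $[y_0,N]$, by one substitution followed by a chain as in the claim. All cells visited have weight $\gtrsim w(\mathbf n(y))$.

Now use (2.7) and the monotonicity of $\Phi$ from Lemma 2. Every cell in $\mathcal F^+$ is joined to $\mathbf n(N)$, and every cell in $\mathcal C^+$ to $\mathbf n(N-\lfloor k_+\rfloor)$, through cells whose weight is $\gtrsim$ that of the starting cell. After loops are erased, each chain has length at most $V^{M+1}$. Put $G_{\mathcal F}=\bar G(\mathbf n(N))$ and $G_{\mathcal C}=\bar G(\mathbf n(N-\lfloor k_+\rfloor))$. Summing (2.6) along the chains and adding (2.5) yields (2.4). ∎

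### 2.3 The free particle

**Lemma 5.** *Uniformly for $\kappa$ in compact subsets of $(1,\infty)$, we have $\alpha(\kappa)\le C/L^2$, and (1.3) holds with $\kappa$ in place of $\kappa_*$.*

*Proof.* If $\alpha L^2\to\infty$ along a subsequence, then the sum in (1.1) diverges. This proves the bound.

Let $d=1$ and put $y=L\sqrt\alpha/2$. Since $\omega(p)\ge cp^2$ on $[-\pi,\pi]$, dominated convergence shows that the sum equals
$$
\sum_{j\in\mathbb Z}\frac{y^2}{y^2+\pi^2j^2}+o(1)=y\coth y+o(1).
$$

For $d\ge2$, comparison with an integral shows that $\sum_{p\ne0}1/\omega(p)$ is asymptotic to $V\log V/4\pi$ when $d=2$, and to $G_dV$ when $d\ge3$. Since $\alpha\le C\omega(p)$ for $p\neq0$, we have $\kappa-1\ge c\alpha\sum_{p\ne0}1/\omega(p)$. This forces $\alpha L^2\to0$, and hence $\kappa-1\sim\alpha\sum_{p\ne0}1/\omega(p)$. ∎

From now on, put
$$
\lambda_*=\lambda(N-k_*),\qquad\rho_*=f'(\lambda_*),\qquad\sigma_*^2=f''(\lambda_*),\qquad\kappa=-n\sigma_*^2W''(k_*).
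$$
Then $W'(k_*)=\lambda_*$, $V\rho_*=N-k_*$, $\sigma_*\to\sigma$ and $\kappa\to\kappa_*$.

On $\mathbb R^{\Lambda'}$ we use the Euclidean inner product and the unit vector $e=n^{-1/2}(1,\dots,1)$. Define
$$
(A\varphi)(z)=\sum_{z'\sim z}[\varphi(z)-\varphi(z')],\qquad\text{with }\varphi(0)=0.
$$
The matrix $A^{-1}$ has non-negative entries. Its diagonal entries are effective resistances to the origin, so they are at most $dL$. Write $|j|_{-1}^2=\langle j,A^{-1}j\rangle$.

**Lemma 6.** *There are a number $\alpha\sim\alpha_*$ and non-negative vectors $v,h\in\mathbb R^{\Lambda'}$ with entries $O(V^{-1/2})$ such that, with $a=\langle e,v\rangle$ and $s=\langle h,v\rangle$,*
$$
|v|_2=1,\qquad h=\kappa ae-v,\qquad Ah=\alpha v,\qquad \kappa a^2=1+s,\qquad s\ge c.
$$
*In particular, $\langle h,Ah\rangle=\alpha s$ and $|v|_{-1}^2=s/\alpha$.*

*Proof.* Let $\kappa'=V/(1+n/\kappa)$ and $\alpha=\alpha(\kappa')$. Since $\kappa'\to\kappa_*$, Lemma 5 gives $\alpha\sim\alpha_*$. Put
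$$
r_p=\frac{\alpha}{\alpha+\omega(p)},\qquad q(z)=\frac1{\kappa'}\sum_pr_pe^{ip\cdot z}.
$$
Then $q(0)=1$ and $A(1-q)=\alpha q$ on $\Lambda'$. So $q(z)\in[0,1]$ is the probability that simple random walk from $z$, with rate $1$ per edge, hits the origin before it is killed at rate $\alpha$. Fourier inversion gives
$$
\sum_{\Lambda'}q=\frac V{\kappa'}-1=\frac n\kappa,\qquad \sum_{\Lambda'}q(1-q)=\frac V{\kappa'^2}\sum_{p\neq0}r_p(1-r_p)\ge cV.
$$
The last bound uses $1-r_p\ge c$ for $p\ne0$, which follows from $\alpha\le C/L^2$.

Restrict $q$ to $\Lambda'$ and take $v=q/|q|_2$, $h=(1-q)/|q|_2$. Since $n/\kappa^2\le|q|_2^2\le n$ and $\kappa a=\sqrt n/|q|_2$, all the assertions follow. ∎

### 2.4 Sharp capacity estimates

#### 2.4.1 Step 1: Coordinates near the critical droplet

For a configuration $\zeta$ on $\Lambda'$, put $X_z=(\zeta_z-\rho_*)/\sigma_*$ and
$$
S=\langle e,X\rangle,\qquad Y=\langle v,X\rangle,\qquad U=S-aY,\qquad H=\frac{\langle h,X\rangle}{\sqrt s},\qquad\chi=e^{-\kappa U^2/2s}.
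$$
Lemma 6 gives $\sqrt s\,H=\kappa aS-Y=sY+\kappa aU$. Consequently,
$$
\kappa S^2-H^2=Y^2-\kappa U^2/s,\qquad H^2+\kappa U^2/s\ge c\,(Y^2+U^2).\tag{2.9}
$$
Let $P_t=\big\otimes_{z\in\Lambda'}\nu_{\lambda_*+tv_z/\sigma_*}$, a probability measure on $\mathcal Y$ with expectation $E_t$.

Write $\xi=\eta(\zeta)-\delta_0$. Then $\xi_0=k_*-\sigma_*\sqrt n\,S+O(1)$. For $\zeta\in\mathcal Y$ with $\xi_0\sim k_*$,
$$
w(\xi)\sim e^{-\Gamma_*}P_0(\zeta)\exp\{-[W(\xi_0)-W(k_*)-\lambda_*(\xi_0-k_*)]\}.
$$
Near $k_*$ we have $W'''=O(1/(VK))$, and $\sqrt V/K$ is a negative power of $V$. Hence, uniformly when $|S|$ is bounded by a power of $\log V$,
$$
w(\eta(\zeta))\sim w(\xi)\sim e^{-\Gamma_*}P_0(\zeta)\,e^{\kappa S^2/2}.\tag{2.10}
$$

#### 2.4.2 Step 2: Gaussian estimates

**Lemma 7.** *Let $\varrho\to\infty$ be bounded by a power of $\log V$.*

(a) *Uniformly in $|t|\le\varrho$ and $0\le x\le\varrho$, we have $dP_t/dP_0=e^{tY-t^2/2+o(1)}$ and*
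$$
P_t(|Y-t|\ge x)\le3e^{-x^2/2},\qquad P_t(|U|\ge x)\le3e^{-x^2/2},\qquad E_t[\chi]=\sqrt{\frac s{\kappa-1}}+o(1).
$$

(b) *For $C_1$ large enough, $E_0[e^{\kappa S^2/2};\,|S|\le\varrho,\,|Y|>C_1\varrho]\le e^{-\varrho^2}$.*

(c) *$E_0[e^{\kappa S^2/2-H^2};\,|S|\le\varrho]\to(\kappa_*-1)^{-1/2}$. The contribution of $|S|\ge\varrho/2$ is $O(e^{-c\varrho^2})$.*

*Proof.* (a) Suppose that $\sqrt V|\theta|_\infty$ is bounded by a power of $\log V$. Taylor expansion of $f$ gives $\log E_0e^{\langle\theta,X\rangle}=\frac12|\theta|_2^2+o(1)$. This yields the density. Since $U=\langle e-av,X\rangle$ and $e-av$ is orthogonal to $v$, it also yields
$$
E_t\,e^{x(Y-t)+x'U}=\exp\big[\tfrac12x^2+\tfrac12(1-a^2)x'^2+o(1)\big],\qquad |x|,|x'|\le\varrho.
$$
The tail bounds follow from the exponential Chebyshev inequality.

Along any subsequence on which $a$ converges, $(Y-t,U)$ converges in law to a pair of independent centered Gaussians with variances $1$ and $1-a^2$. Hence $E_t[\chi]=[1+\kappa(1-a^2)/s]^{-1/2}+o(1)$. This is the stated value, because $s+\kappa(1-a^2)=\kappa-1$.

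(b) Bound the integrand by $e^{\kappa\varrho^2/2}$ and apply (a) with $C_1\varrho$ in place of $\varrho$.

(c) By (b) we may restrict to $|Y|\le C_1\varrho$. By (2.9), the integrand is
$$
e^{Y^2/2}e^{-H^2/2}\chi\le e^{Y^2/2-c(Y^2+U^2)}.
$$
Split according to the integer part $l$ of $|Y|$ and use the tail bound. The region $Y^2+U^2\ge r^2$ then contributes at most
$$
Ce^{-cr^2/2}\sum_{l\ge0}e^{l-cl^2/2}\le Ce^{-cr^2/2}.
$$
This proves the second assertion, and it allows us to pass to the Gaussian limit in the first. In that limit, integration over $Y$ at fixed $U$ gives $s^{-1/2}\chi$. Integration over $U$ then gives $(\kappa_*-1)^{-1/2}$. ∎

#### 2.4.3 Step 3: Upper bound

Let $\mathcal W=\{|m-k_*|\le\sigma\sqrt V\log V\}$.

**Proposition 2.** *There is a translation invariant $F:\mathcal X\to[0,1]$ that equals $1_{\mathcal C^+}$ outside $\mathcal W$ and satisfies $\mathcal E(F)\le[1+o(1)]\mathcal K$.*

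*Proof.* Let $\mathcal N$ be the standard normal distribution function. If $\eta\in\mathcal W$ has exactly one large site, translate that site to the origin and put $F(\eta)=\mathcal N(-H)$. On the rest of $\mathcal W$ put $F=0$.

Since $\mathcal K\ge V^{-C}e^{-\Gamma_*}$, we may discard negligible multiples of $e^{-\Gamma_*}$. We always have $D_\xi(F)\le dV$. Adding a particle changes $m$ by at most $M+1$, so $D_\xi(F)\ne0$ only when every $\xi+\delta_z$ lies in the set in (1.7). By (1.5) and (1.7), the $\xi$ for which some $\xi+\delta_z$ has two or more large sites contribute at most
$$
V^Ce^{-\Gamma_*+C\log^2V-c\log^3V},
$$
and we discard them.

The remaining $\xi$ have exactly one large site. We place it at the origin, which produces a factor $V$. Then $|S|\le\varrho:=\frac32\log V$, so (2.10) applies. By Lemma 7(b) we may also assume that $|Y|\le C_1\varrho$.

*Interior of the window.* Suppose that all $\xi+\delta_z$ lie in $\mathcal W$. A particle at $z$ increases $H$ by $h_z/(\sigma_*\sqrt s)=O(V^{-1/2})$, where $h_0=0$. The mean value theorem gives
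$$
D_\xi(F)\le[1+o(1)]\,\frac{e^{-H^2}}{2\pi}\,\frac{\langle h,Ah\rangle}{\sigma_*^2s}=[1+o(1)]\,\frac{\alpha\,e^{-H^2}}{2\pi\sigma^2}.
$$
By (2.10) and Lemma 7(c), these $\xi$ contribute at most $[1+o(1)]\mathcal K$.

*Ends of the window.* At the lower end $\xi_0$ is fixed, and so is $S\sim\log V$. There
$$
D_\xi(F)\le CV\big(e^{-H^2}+1_{\{H<0\}}\big).
$$
The first term can be discarded by Lemma 7(c). If $H<0$, then $Y>\kappa aS$, and
$$
e^{\kappa S^2/2}P_0(Y>\kappa aS)\le3e^{-\kappa(\kappa a^2-1)S^2/2}=3e^{-\kappa sS^2/2},
$$
which is negligible. At the upper end $S\sim-\log V$, and the same argument applies with the signs of $H$ and $Y$ reversed. ∎

#### 2.4.4 Step 4: Lower bound

**Proposition 3.** *Let $G=G_L$ be translation invariant, with $|G|\le1$ and $\mathcal E(G)=O(\mathcal K)$. Then*
$$
|\mu_{\mathcal F}(G)-\mu_{\mathcal C}(G)|\le\sqrt{\mathcal E(G)/\mathcal K}+o(1).
$$

*Proof.* Let $R=\log\Xi$. Put $\hat G(\zeta)=G(\eta(\zeta))$ if $|\zeta|\le N$, and $\hat G(\zeta)=0$ otherwise. We follow $E_t[\hat G\chi]$ as $t$ runs from $-R$ to $R$.

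*The endpoints.* Proposition 1 and (2.3) give $\mu_{\mathcal F}(G)=G_{\mathcal F}+o(1)$ and $\mu_{\mathcal C}(G)=G_{\mathcal C}+o(1)$.

Fix a small $\varepsilon>0$. The event $\{|Y-R|\le\varepsilon R,\ |U|\le\varepsilon R\}$ has $P_R$-probability tending to one. On it $S\ge(a-2\varepsilon)R$, so $\eta(\zeta)\in\mathcal F^+$. By (2.10), Lemma 7(a) and $\kappa a^2=1+s$, on this event
$$
P_R(\zeta)\le Ce^{\Gamma_*+RY-R^2/2-\kappa S^2/2}\,w(\eta(\zeta))\le e^{\Gamma_*-sR^2/4}\,w(\eta(\zeta)).
$$
Proposition 1 now gives
$$
E_R[(\hat G-G_{\mathcal F})^2]\le CVe^{R-sR^2/4}+o(1)=o(1).
$$
The same holds for $P_{-R}$ and $G_{\mathcal C}$. Therefore
$$
\sqrt{\frac s{\kappa-1}}\,[\mu_{\mathcal F}(G)-\mu_{\mathcal C}(G)]=\int_{-R}^R\frac d{dt}E_t[\hat G\chi]\,dt+o(1).\tag{2.11}
$$

*The derivative.* For $\nu=\nu_\lambda$ with mean $\rho$, define
$$
T(i)=\frac1{\nu(i)}\sum_{j=i+1}^M(j-\rho)\,\nu(j).
$$
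Summation by parts gives
$$
\sum_j\nu(j)(j-\rho)\varphi(j)=\sum_i\nu(i)T(i)[\varphi(i+1)-\varphi(i)].
$$
In particular, $T$ has mean $f''(\lambda)$. Since $\nu$ is decreasing, $|T|\le M^2$.

Let $T_z$ be this function for the $z$-th marginal of $P_t$, evaluated at $\zeta_z$. The $T_z$ are independent under $P_t$, with means $\sigma_*^2+O(R/\sqrt V)$. Writing $\nabla_z\varphi(\zeta)=\varphi(\zeta+\delta_z)-\varphi(\zeta)$, we obtain
$$
\sigma_*\frac d{dt}E_t[\hat G\chi]=E_t\Big[\hat G\sum_zv_zT_z\nabla_z\chi\Big]+E_t\big[\chi\,\langle j,\nabla\hat G\rangle\big],\qquad j_z=v_zT_z\,\frac{\chi(\zeta+\delta_z)}{\chi(\zeta)}.\tag{2.12}
$$

As a function of $U$, $\chi$ has two bounded derivatives. Hence $\nabla_z\chi=\chi'(U)(e_z-av_z)/\sigma_*+O(1/V)$. The numbers $v_z(e_z-av_z)$ are $O(1/V)$ and sum to zero. So $\sum_zv_z(e_z-av_z)T_z$ has mean $O(R/\sqrt V)$ and standard deviation $O(M^2/\sqrt V)$. The first term on the right of (2.12) is thus $O((R+M^2)/\sqrt V)$, and its integral over $t$ tends to zero.

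*Reduction to the free particle.* In the second term we may restrict to $\Omega=\{|Y|\le2R,\ |U|\le R\}$. Indeed, the integrand is polynomially bounded, and $P_t(\Omega^c)$ is negligible for $|t|\le R$.

On $\Omega$ we have $\nabla_z\hat G=G(\xi+\delta_z)-G(\xi+\delta_0)$. Hence, for any vector $\psi$,
$$
|\langle\psi,\nabla\hat G\rangle|\le|\psi|_{-1}\sqrt{D_\xi(G)}.\tag{2.13}
$$
The origin is the only large site of $\xi$, so the $V$ translates of this set of $\xi$ are disjoint. Translation invariance and (2.10) give
$$
\mathcal D:=E_0\big[e^{\kappa S^2/2}D_\xi(G);\Omega\big]\le[1+o(1)]\,\frac{e^{\Gamma_*}\mathcal E(G)}V=O(\alpha).\tag{2.14}
$$

Write $j=\sigma_*^2v+j'$. On $\Omega$,
$$
j'_z=v_z(T_z-E_tT_z)+v_z\,O(M^2R/\sqrt V).
$$
For the first part we use independence, and for the second that $v$ and $A^{-1}$ have non-negative entries. Since $\alpha\le C/L^2$, this yields
$$
E_t\big[|j'|_{-1}^2;\Omega\big]\le CM^4L+o(1)\,|v|_{-1}^2=o(1/\alpha).
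$$
Moreover, by (2.9),
$$
\chi^2\,\frac{dP_t}{dP_0}\,e^{-\kappa S^2/2}\le Ce^{-(Y-t)^2/2-H^2/2-\kappa U^2/2s}\le Ce^{-ct^2}.
$$
By (2.13), (2.14) and Cauchy–Schwarz, $j'$ contributes $o(1)e^{-ct^2}$ to (2.12), uniformly in $t$. Its integral therefore tends to zero.

*The main term.* By Lemma 7(a) and (2.9),
$$
\chi\int_{-R}^R\frac{dP_t}{dP_0}\,dt\le[1+o(1)]\sqrt{2\pi}\,\chi\,e^{Y^2/2}=[1+o(1)]\sqrt{2\pi}\,e^{\kappa S^2/2-H^2/2}.
$$
Use (2.13) with $|v|_{-1}^2=s/\alpha$, then Cauchy–Schwarz and Lemma 7(c):
$$
\begin{aligned}
\sigma_*\int_{-R}^RE_t\big[\chi\,|\langle v,\nabla\hat G\rangle|;\Omega\big]dt
&\le[1+o(1)]\,\sigma\sqrt{\frac{2\pi s}\alpha}\;E_0\big[e^{\kappa S^2/2-H^2};\Omega\big]^{1/2}\mathcal D^{1/2}\\
&\le[1+o(1)]\,\sigma\sqrt{\frac{2\pi s}\alpha}\;(\kappa_*-1)^{-1/4}\,\mathcal D^{1/2}.
\end{aligned}
$$
Insert this into (2.11) to get
$$
|\mu_{\mathcal F}(G)-\mu_{\mathcal C}(G)|\le\Big(\frac{2\pi\sigma^2\sqrt{\kappa_*-1}}\alpha\,\mathcal D\Big)^{1/2}+o(1).
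$$
The claim follows from (2.14) and the definition of $\mathcal K$. ∎

### 2.5 Proof of Theorems 1 and 2

Formula (1.3) is contained in Lemma 5.

Let $(\mathcal A,\mathcal B)$ be $(\mathcal F,\mathcal C)$ or $(\mathcal C,\mathcal F)$. Consider $-\mathcal L$ with killing on $\mathcal B$, acting on translation invariant functions, and denote its eigenvalues by $\beta_1\le\beta_2\le\cdots$.

If $G$ vanishes on $\mathcal B$, then Proposition 1 gives $w(\mathcal B)G_{\mathcal B}^2\le\Xi\,\mathcal E(G)$. Since $w(\mathcal B^+)\le2w(\mathcal B)$, a second application gives
$$
\|G-G_{\mathcal A}1_{\mathcal A^+}\|^2\le6\,\Xi\,\mathcal E(G).\tag{2.15}
$$
The condition $G_{\mathcal A}=0$ has codimension at most one. By the min-max principle, $\beta_2\ge1/(6\Xi)$.

One of the functions $F$ and $1-F$ from Proposition 2 vanishes on $\mathcal B$. By Lemma 4, its squared norm is asymptotic to $w(\mathcal A)$. Hence $\beta_1\le[1+o(1)]/\vartheta_{\mathcal A}$.

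Let $\varphi\ge0$ be the principal eigenfunction, normalized by $\|\varphi\|^2=w(\mathcal A)$. Since $\Xi\beta_1\to0$, (2.15) and Lemma 4 imply
$$
\|\varphi-1_{\mathcal A}\|^2=o(w(\mathcal A)).\tag{2.16}
$$
Thus $G=\varphi\wedge1$ satisfies $\mu_{\mathcal A}(G)\to1$, $\mu_{\mathcal B}(G)=0$ and $\mathcal E(G)\le\beta_1w(\mathcal A)=O(\mathcal K)$. Proposition 3 gives $\beta_1w(\mathcal A)\ge[1-o(1)]\mathcal K$. We conclude that $\beta_1\sim1/\vartheta_{\mathcal A}$.

The indicators of $\mathcal A$ and $\mathcal X\setminus\mathcal B$ are translation invariant. Also $w(\mathcal X)\le1$ and $w(\mathcal A)\ge e^{-CB}$. The spectral decomposition therefore yields
$$
\big|\mathbb P_{\mu_{\mathcal A}}(\tau_{\mathcal B}>t)-c_Le^{-\beta_1t}\big|\le e^{CB-t/(6\Xi)},\qquad c_L=\mu_{\mathcal A}(\varphi)\,\frac{\sum_\eta w(\eta)\varphi(\eta)}{w(\mathcal A)}.\tag{2.17}
$$
By (2.16) and $\varphi\ge0$, we have $c_L\ge1-o(1)$. At $t_0=\Xi V$ the right-hand side of the inequality in (2.17) tends to zero, and $\beta_1t_0\to0$. Since a probability is at most one, $c_L\le1+o(1)$.

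Theorem 2 now follows from (2.17). To obtain Theorem 1, integrate (2.17) over $t\ge t_0$ and note that $t_0=o(\vartheta_{\mathcal A})$. ∎

### 2.6 Proof of Theorem 3

(a) Now let $0<\beta_1\le\beta_2\le\cdots$ be the non-zero eigenvalues of $-\mathcal L$ on translation invariant functions, without killing. Proposition 1 and the min-max principle give $\beta_2\ge1/\Xi$.

Put $\psi=1_{\mathcal C^+}-\mu(\mathcal C^+)$. By Lemma 4 and (2.3),
$$
\|\psi\|^2\sim\frac{w(\mathcal F)\,w(\mathcal C)}{w(\mathcal F)+w(\mathcal C)}\sim\vartheta\,\mathcal K .
$$
By (1.7), $\|F-1_{\mathcal C^+}\|=o(\|\psi\|)$. Using $F-\mu(F)$ as a test function, we get $\beta_1\le[1+o(1)]/\vartheta$. In particular, $\beta_1$ is simple.

Let $\varphi$ be the corresponding eigenfunction, with $\|\varphi\|=\|\psi\|$. By Proposition 1, it lies within $o(\|\psi\|)$ of the span of $1$ and $\psi$. It is also orthogonal to $1$. After a change of sign if necessary,
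$$
\|\varphi-\psi\|=o(\|\psi\|).\tag{2.18}
$$
Let $G$ be the truncation of $\varphi$ to $[-1,1]$. Since $\|\psi\|^2\le C\min\{w(\mathcal F),w(\mathcal C)\}$, (2.18) implies $\mu_{\mathcal C}(G)-\mu_{\mathcal F}(G)\to1$. Proposition 3 gives
$$
\beta_1\|\psi\|^2\ge\mathcal E(G)\ge[1-o(1)]\mathcal K .
$$
Hence $\beta_1\sim1/\vartheta$.

(b) The hypothesis means that $\mu(\mathcal C)\to p$ and $\mu(\mathcal F)\to1-p$. By part (a) and (2.18), for every $t\ge0$,
$$
e^{t\vartheta\mathcal L}1_{\mathcal C}-\big[p+e^{-t}(1_{\mathcal C}-p)\big]\to0\qquad\text{in }L^2(\mu).
$$
The expression in brackets is the transition probability of the limiting chain into state $1$. Both initial laws have bounded densities with respect to $\mu$, and so does the law of the process at any later time. The Markov property and induction on the number of time points complete the proof. ∎

## References

[1] I. Armendáriz, S. Grosskinsky and M. Loulakis, Zero-range condensation at criticality, *Stochastic Process. Appl.* 123 (2013).

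[2] I. Armendáriz, S. Grosskinsky and M. Loulakis, Metastability in a condensing zero-range process in the thermodynamic limit, *Probab. Theory Related Fields* 169 (2017).

[3] S. Baldassarri, A. Gaudillière, F. den Hollander, F.R. Nardi, E. Olivieri and E. Scoppola, Homogeneous nucleation for two-dimensional Kawasaki dynamics, arXiv:2406.02099.

[4] J. Beltrán and C. Landim, Metastability of reversible condensed zero range processes on a finite set, *Probab. Theory Related Fields* 152 (2012).

[5] A. Bianchi, A. Bovier and D. Ioffe, Sharp asymptotics for metastability in the random field Curie–Weiss model, *Electron. J. Probab.* 14 (2009).

[6] A. Bovier, M. Eckhoff, V. Gayrard and M. Klein, Metastability and low lying spectra in reversible Markov chains, *Comm. Math. Phys.* 228 (2002).

[7] A. Bovier, M. Eckhoff, V. Gayrard and M. Klein, Metastability in reversible diffusion processes I, *J. Eur. Math. Soc.* 6 (2004).

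[8] A. Bovier, F. den Hollander and F.R. Nardi, Sharp asymptotics for Kawasaki dynamics on a finite box with open boundary, *Probab. Theory Related Fields* 135 (2006).

[9] A. Bovier, F. den Hollander and C. Spitoni, Homogeneous nucleation for Glauber and Kawasaki dynamics in large volumes at low temperatures, *Ann. Probab.* 38 (2010).

[10] T. Cacoullos and V. Papathanasiou, Characterizations of distributions by variance bounds, *Statist. Probab. Lett.* 7 (1989).

[11] P. Chleboun and S. Grosskinsky, Finite size effects and metastability in zero-range condensation, *J. Stat. Phys.* 140 (2010).

[12] P. Chleboun and S. Grosskinsky, A dynamical transition and metastability in a size-dependent zero-range process, *J. Phys. A* 48 (2015).

[13] M.R. Evans, Phase transitions in one-dimensional nonequilibrium systems, *Braz. J. Phys.* 30 (2000).

[14] S. Grosskinsky, G.M. Schütz and H. Spohn, Condensation in the zero range process: stationary and dynamical properties, *J. Stat. Phys.* 113 (2003).

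[15] F. den Hollander, F.R. Nardi and A. Troiani, Metastability for Kawasaki dynamics at low temperature with two types of particles, *Electron. J. Probab.* 17 (2012).

[16] M. Jerrum and A. Sinclair, Approximating the permanent, *SIAM J. Comput.* 18 (1989).

[17] J. Kaupužs, R. Mahnke and R.J. Harris, Zero-range model of traffic flow, *Phys. Rev. E* 72 (2005).

[18] S. Kim and S. Lee, Condensation and metastability in the supercritical two-species zero-range process via resolvent and $H^1$-approximation, arXiv:2609.03821.

[19] J.S. Langer, Statistical theory of the decay of metastable states, *Ann. Physics* 54 (1969).

[20] B. Morris and A. Sinclair, Random walks on truncated cubes and sampling 0-1 knapsack solutions, *SIAM J. Comput.* 34 (2004).

[21] A.V. Nagaev, Integral limit theorems taking large deviations into account when Cramér's condition does not hold I, *Theory Probab. Appl.* 14 (1969).

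[22] I. Seo, Condensation of non-reversible zero-range processes, *Comm. Math. Phys.* 366 (2019).
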